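# Counting minors: a short proof of Sambale's cases of Brauer's k(B)-conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sambale proved that $k(B)\le|D|$ for every block $B$ whose defect group $D$ is non-abelian and has an abelian quotient of rank 2 by a cyclic central subgroup. We give a short proof from textbook block theory. Its main step is to write $l|D|$, for a suitable $l$, as an upper bound for a sum of at least $l\,k(B)$ squared absolute values of non-zero minors. The same argument shortens the proof of Sambale's companion theorem on abelian defect groups.

## 1. Introduction

Let $B$ be a $p$-block of a finite group $G$ with defect group $D$. Write $k(B)$ and $l(B)$ for the numbers of irreducible ordinary and Brauer characters in $B$. Brauer conjectured that $k(B)\le |D|$. We reprove the following result of Sambale [12, Theorem 5 and Corollary 6].

**Theorem 1.** *Suppose that $D$ is non-abelian and that $D/\langle z\rangle$ is abelian of rank $2$ for some $z\in Z(D)$. Then $k(B)\le|D|$. In particular, this inequality holds whenever $D$ is minimal non-abelian.*

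We also reprove the other principal result of that paper [12, Proposition 11 and Theorem 20]. A group $K$ acts *freely* on a group $P$ if $C_K(x)=1$ for all $1\ne x\in P$.

**Theorem 2.** *Suppose that $D$ is abelian, and let $E$ be the inertial quotient of $B$. Then $k(B)\le |D|$ in each of the following cases.*

*(a) For some $z\in D$, the group $C_E(z)$ acts freely on $[D,C_E(z)]$.*

*(b) $D$ has no elementary abelian direct summand of order $p^3$.*

### Previous work

The only proof of Theorem 1 that I know is the one in [12]. Besides standard facts, it uses:

1. the determination of the fusion system of a dominated block [12, Lemmas 2 and 3];
2. Fujii's theorem on Cartan determinants [6];
3. the indecomposability of decomposition matrices under changes of basic set [11, Proposition 2];
4. two determinant inequalities for indecomposable integer matrices, proved by a simultaneous induction [11, Lemmas 3 and 4];
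5. Brauer's bound for $k(B)$ in terms of the minimum of a quadratic form [5, Theorem V.9.17].

The proof of Theorem 2 in [12] also uses a theorem of Watanabe on elementary divisors and a regular orbit theorem [12, Proposition 19].

Later papers verify the conjecture for further defect groups, including all those of order $p^3$ [13, 2], and give stronger bounds in terms of Cartan matrices [14]. I do not reprove those results or the refinements for small primes in [12].

### What is new

The theorems are Sambale's, and so is the strategy of studying the Cartan determinant at a major subsection. The contribution here is a simpler proof.

- Items 3, 4 and 5 are replaced by one identity and a count of its non-zero terms (Lemma 3). No induction, basic sets or minima of quadratic forms are needed.
- Item 1 is not needed, and no fusion systems occur.
- Fujii's and Watanabe's theorems are both replaced by one direct argument modulo $p$ (Lemma 4).
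- The regular orbit theorem is replaced by an explicit choice of $z$.

No result of [6], [11] or [12] is assumed. Theorem 1 uses only the textbook facts in Section 2. As in [12], Theorem 2 also uses the Broué–Puig $*$-construction, and part (b) uses the Halasi–Podoski base theorem. Only the latter depends on the classification of finite simple groups.

## 2. Standard facts

Let $\mathcal O$ be the localization of the ring of all algebraic integers at a maximal ideal containing $p$. Let $\mathfrak p$ be its maximal ideal and put $F=\mathcal O/\mathfrak p$. The conjugate transpose of a matrix $A$ is $A^*$.

Let $b$ be a block of a finite group $H$, with idempotent $e_b$. For a $p$-subgroup $S\le H$, the Brauer homomorphism
$$\operatorname{Br}_S:Z(FH)\to Z(FC_H(S))$$
deletes the terms outside $C_H(S)$. The element $\operatorname{Br}_S(e_b)$ is a possibly empty sum of block idempotents $e_\beta$ of $C_H(S)$. The pairs $(S,\beta)$ that occur are the *$b$-subpairs*.

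**(F1) Projective characters** [9, Chapters 2 and 3]. Let $b$ have defect group $D$ and Cartan matrix $C$. For $p$-regular $g\in H$, let $\varphi(g)$ be the column of values at $g$ of the irreducible Brauer characters in $b$. Then $C\varphi(g)$ is the column of values of the projective indecomposable characters, and $C\varphi(g)/|C_H(g)|$ has entries in $\mathcal O$. The orthogonality relations say that
$$I=\sum_g \frac{C\varphi(g)}{|C_H(g)|}\,\varphi(g^{-1})^{T},\tag{1}$$
where $g$ runs over representatives of the $p$-regular classes. The elementary divisors of $C$ divide $|D|$. Projective characters vanish on all $p$-singular elements. If $D\neq1$, no character in $\operatorname{Irr}(b)$ does so.

**(F2) Major subsections** [5, §V.9], [15, Theorem 1.14 and Proposition 1.36]. Let $B$ be a block of $G$ with defect group $D$, and let $z\in Z(D)$. There is a block $b$ of $C_G(z)$ with defect group $D$ and $b^G=B$. For any such $b$, consider the matrix of generalized decomposition numbers
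$$A=(d^z_{\chi\varphi})_{\chi\in\operatorname{Irr}(B),\ \varphi\in\operatorname{IBr}(b)}.$$
Its entries are cyclotomic integers, it has no zero row, and $A^*A$ is the Cartan matrix of $b$.

**(F3) Central quotients** [8, Theorem 5.8.11]. Let $b$ be a block of $H$ with defect group $D$ and Cartan matrix $C$, and let $Z\le Z(H)$ be a $p$-subgroup. Then $b$ dominates a block of $H/Z$ with defect group $D/Z$ and Cartan matrix $C/|Z|$.

**(F4) Abelian defect groups** [1], [3, Theorem IV.3.19], [5, Theorem V.9.13]. Let $b$ be a block of $H$ with abelian defect group $D$, and fix a $b$-subpair $(D,b_D)$. The *inertial quotient* $E=N_H(D,b_D)/C_H(D)$ is a $p'$-subgroup of $\operatorname{Aut}(D)$. Every $b$-subpair is conjugate to one of the form $(S,b_S)$, where $S\le D$ and $b_S=b_D^{C_H(S)}$. The block $b_S$ has defect group $D$ and inertial quotient $C_E(S)$. If $C_E(S)=1$, then $l(b_S)=1$.

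We also use the decomposition $P=C_P(K)\times[P,K]$ for a $p'$-group $K$ acting on an abelian $p$-group $P$.

## 3. Two lemmas

The Cauchy–Binet formula already appears in the induction in [11]. Here we apply it to minors that mix rows of two different matrices, and finish with the classical device of averaging over Galois conjugates.

**Lemma 3.** *Let $Q$ be an integer matrix with $l\ge1$ columns and rank $l$. If $l>1$, assume that the rank remains $l$ when any one row is deleted. Put $M=Q^TQ$. Let $A$ be a $k\times l$ matrix of cyclotomic integers with no zero row, such that $A^*A=nM$ for a positive integer $n$. Then $k\le n\det M$.*

*Proof.* We distinguish rows by their indices. For a row $a$ of $A$ and a set $T$ of $l-1$ rows of $Q$, let $\delta(a,T)$ be the determinant formed by $a$ and the rows in $T$. Apply the Cauchy–Binet formula to $Q$, and to $Q$ with the row $a$ appended. Subtracting gives
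$$\sum_T|\delta(a,T)|^2=\det(M+a^*a)-\det M=\det(M)\,aM^{-1}a^*.$$
Since $\sum_a aM^{-1}a^*=\operatorname{tr}(M^{-1}A^*A)=nl$, we obtain
$$\sum_{a,T}|\delta(a,T)|^2=nl\det M.\tag{2}$$

Each $a$ contributes at least $l$ non-zero terms. Indeed, as $a\ne0$, some set $T$ extends $a$ to a basis of $\mathbb C^l$. For each $t\in T$, the rows of $Q$ other than $t$ span $\mathbb C^l$. One of them therefore lies outside the hyperplane spanned by $a$ and $T\setminus\{t\}$, and can replace $t$ in the basis. This gives $l-1$ further sets. They are distinct because each omits a different member of $T$.

Now average (2) over the Galois group $\Gamma$ of a cyclotomic field containing the entries of $A$. The right side is unchanged. Since $\Gamma$ is abelian, $\sigma(|\delta|^2)=|\sigma(\delta)|^2$ for $\sigma\in\Gamma$. For a non-zero algebraic integer $\delta$ in this field, the product of these positive numbers is a positive integer, so their arithmetic mean is at least $1$. Hence $kl\le nl\det M$. ∎

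For $n=1$, the next lemma is a version of Fujii's theorem [6]. Statements of this kind belong to Brauer's theory of lower defect groups, but we will not need that theory.

**Lemma 4.** *Let $b$ be a block of $H$ with defect group $D$ and Cartan matrix $C=nM$, where $n$ is a power of $p$ (possibly $1$) and $M$ is an integer matrix. Suppose that $l(\beta)=1$ for every $b$-subpair $(S,\beta)$ with $|S|>n$. Then $n\det M\le |D|$.*

*Proof.* Let $\operatorname{IBr}(b)=\{\varphi_1,\dots,\varphi_l\}$, and put
$$t_j=\sum_{g\ p\text{-regular}}\varphi_j(g^{-1})\,g\in Z(\mathcal OH).$$
Since $C$ is invertible, $\varphi_j$ extended by zero is a linear combination of projective characters of $b$, and hence of $\operatorname{Irr}(b)$. Thus $t_j=t_je_b$. Reduce modulo $\mathfrak p$. The algebra $Z(FH)e_b$ is local, so $t_j-\omega_je_b$ is nilpotent for some $\omega_j\in F$.

Let $g$ be a $p$-regular element such that a Sylow $p$-subgroup $S$ of $C_H(g)$ has order greater than $n$. If $(S,\beta)$ is a $b$-subpair, then $l(\beta)=1$, so the characters in $\operatorname{Irr}(\beta)$ are proportional on $p$-regular elements. Each $p$-regular class sum of $C_H(S)$ therefore acts by the same scalar in all irreducible representations in $\beta$. In other words, its product with $e_\beta$ lies in $\mathcal Oe_\beta$. It follows that
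$$\operatorname{Br}_S(t_j-\omega_je_b)=\sum_\beta\bigl(\operatorname{Br}_S(t_j)-\omega_j\bigr)e_\beta$$
is an $F$-linear combination of orthogonal idempotents. Being nilpotent, it is zero. Since $g\in C_H(S)$, comparing coefficients of $g$ shows that the row $\varphi(g^{-1})^T$ reduces modulo $\mathfrak p$ to a multiple of $(\omega_1,\dots,\omega_l)$.

Consequently, the terms of (1) with $|C_H(g)|_p>n$ sum to a matrix $Y$ over $\mathcal O$ whose rank modulo $\mathfrak p$ is at most $1$. In the other terms we have $n/|C_H(g)|\in\mathcal O$, so they sum to $MX$ for a matrix $X$ over $\mathcal O$. Thus
$$I=MX+Y,$$
and $M$ has rank at least $l-1$ modulo $p$. The elementary divisors of $M$ divide the $p$-power $|D|/n$, so at most one of them differs from $1$. Hence $\det M\le|D|/n$. ∎

## 4. Proof of Theorem 1

Put $H=C_G(z)$, $Z=\langle z\rangle$ and $P=D/Z$. Choose $b$ and $A$ as in (F2). By (F3), $b$ dominates a block $\bar b$ of $H/Z$ with defect group $P$, whose Cartan matrix $M$ satisfies $A^*A=|Z|M$.

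*The inertial quotient of $\bar b$ acts freely on $P$.* Suppose that it contains an element $\alpha\ne1$ with $C_P(\alpha)\neq1$. Both factors of $P=C_P(\alpha)\times[P,\alpha]$ are then non-trivial. As $P$ has rank $2$, they are cyclic, say with generators $xZ$ and $yZ$ respectively. The automorphism $\alpha$ is induced by some $h\in N_H(D)$, so $x^h\in xZ$ and $y^h\in y^rZ$ for an integer $r$. Here $r\not\equiv1\pmod p$, because $\alpha$ fixes no non-trivial element of $[P,\alpha]$. Since $D'\le Z\le Z(H)$, we have
$$[x,y]=[x,y]^h=[x,y^r]=[x,y]^r.$$
Thus $[x,y]=1$ and $D=\langle x,y,z\rangle$ is abelian, a contradiction.

By (F4), it follows that $l(\beta)=1$ for every $\bar b$-subpair $(S,\beta)$ with $S\ne1$. Lemma 4, applied to $\bar b$ with $n=1$, gives $\det M\le|P|$.

Let $Q$ be the decomposition matrix of $\bar b$, so that $M=Q^TQ$. If deleting the row of a character $\chi$ lowered the rank, some linear combination of the columns of $Q$ would be non-zero exactly in that row. Then $\chi$ would be a linear combination of projective characters, contrary to (F1), since $P\ne1$. So Lemma 3 applies with $n=|Z|$, and
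$$k(B)\le|Z|\det M\le|Z||P|=|D|.$$

The last assertion follows as in [12]. If $D$ is minimal non-abelian, then $D=\langle x,y\rangle$ for any non-commuting $x,y$. Every element of $D$ lies in a maximal subgroup, which is abelian and contains $\Phi(D)$. Hence $z=[x,y]\in\Phi(D)\le Z(D)$, and $D/\langle z\rangle$ is abelian of rank $2$. ∎

## 5. Proof of Theorem 2

We use two further published results.

**(F5) The $*$-construction** (Broué–Puig [4]). In the notation of (F4), write $b_u=b_{\langle u\rangle}$, and let $u$ run over representatives of the $E$-orbits on $D$. Brauer's second main theorem decomposes each $\chi\in\mathbb C\operatorname{Irr}(b)$ as $\chi=\sum_u\chi^{(u)}$. Here the class function $\chi^{(u)}$ vanishes outside the $p$-section of $u$, and
$$\chi^{(u)}(us)=\sum_{\varphi\in\operatorname{IBr}(b_u)}d^u_{\chi\varphi}\varphi(s)\qquad(s\in C_H(u)\ \ p\text{-regular}).$$
The maps $\chi\mapsto\chi^{(u)}$ are mutually orthogonal projections of $\mathbb C\operatorname{Irr}(b)$. If $\chi\in\operatorname{Irr}(b)$ and $\lambda$ is an $E$-invariant linear character of $D$, then $\lambda*\chi=\sum_u\lambda(u)\chi^{(u)}$ is a generalized character.

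**(F6) Bases of size two** (Halasi–Podoski [7, Theorem 1.1]). If a finite $p'$-group $E$ acts linearly on a finite $\mathbb F_p$-space $V$, there are $v,w\in V$ with $C_E(v)\cap C_E(w)=C_E(V)$.

### Part (a)

Put $K=C_E(z)$, $P=[D,K]$ and $n=|C_D(K)|=|D:P|$. By (F4), the block $b=b_z$ of $C_G(z)$ has defect group $D$ and inertial quotient $K$. Let $A$ be the matrix in (F2), and let $C=A^*A$ be the Cartan matrix of $b$.

As in [10, 12], we let $\Lambda=\operatorname{Irr}(D/P)$ act on $\operatorname{Irr}(b)$. For $\lambda\in\Lambda$ and $\chi\in\operatorname{Irr}(b)$, the generalized character $\lambda*\chi$ of (F5) has norm $1$ and degree $\chi(1)$, so it lies in $\operatorname{Irr}(b)$. By (F2), applied to $b$, every component $\chi^{(u)}$ is non-zero. Hence $\lambda*\chi=\chi$ forces $\lambda=1$, and each orbit has $n$ members. These members agree on $p$-regular elements. Taking one row of the decomposition matrix of $b$ from each orbit therefore gives a matrix $Q$ with
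$$C=nQ^TQ.$$

This $Q$ satisfies the hypothesis of Lemma 3. If $P=1$, then $K=1$ and $l(b)=1$. Suppose that $P\ne1$ and that deleting the row of $\chi$ lowers the rank. Then $\sum_{\lambda}\lambda*\chi$ is a linear combination of projective characters, so it vanishes on $p$-singular elements. But its component at an orbit representative $1\ne u\in P$ is $n\chi^{(u)}\ne0$, a contradiction.

A subgroup $S\le D$ with $|S|>n$ contains an element $cu$ with $c\in C_D(K)$ and $1\ne u\in P$. Hence $C_K(S)\le C_K(u)=1$. By (F4), Lemma 4 applies to $b$. The two lemmas give
$$k(B)\le n\det(Q^TQ)\le|D|.\qquad∎$$

### Part (b)

Write $D$ additively, and put
$$\Omega=\{x\in D:px=0\},\qquad V=\Omega\cap pD.$$
By Maschke's theorem, $\Omega=V\oplus U$ with $U$ invariant under $E$. The dimension of $U$ is the number of summands of order $p$ in a cyclic decomposition of $D$, so it is at most $2$. Choose $u\in U$, non-zero if $U\ne0$, and choose $v,w\in V$ as in (F6).

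Take $y\in D$ with $py=v$. Replacing $y$ by its average over the $p'$-group $C_E(v)$, we may assume that $C_E(v)$ fixes $y$. Set
$$z=y+w+u,\qquad K=C_E(z).$$
Then $K$ fixes $pz=v$, hence $y$, hence $w+u$, and hence both $w$ and $u$. So $K$ centralizes $V\oplus\langle u\rangle$, which has index at most $p$ in $\Omega$.

Since $D=C_D(K)\oplus[D,K]$, the group $[D,K]\cap\Omega$ has order at most $p$. Thus $[D,K]$ is cyclic, and $K$ acts faithfully on it. A non-trivial $p'$-automorphism of a cyclic $p$-group has no non-zero fixed point. So $K$ acts freely on $[D,K]$, and part (a) applies. ∎

## References

1. J. L. Alperin and M. Broué, *Local methods in block theory*, Ann. of Math. 110 (1979), 143–157.
2. C. G. Ardito and B. Sambale, *Cartan matrices and Brauer's k(B)-Conjecture V*, arXiv:1911.10710.
3. M. Aschbacher, R. Kessar and B. Oliver, *Fusion Systems in Algebra and Topology*, Cambridge University Press, 2011.
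4. M. Broué and L. Puig, *Characters and local structure in G-algebras*, J. Algebra 63 (1980), 306–317.
5. W. Feit, *The Representation Theory of Finite Groups*, North-Holland, 1982.
6. M. Fujii, *On determinants of Cartan matrices of p-blocks*, Proc. Japan Acad. Ser. A 56 (1980), 401–403.
7. Z. Halasi and K. Podoski, *Every coprime linear group admits a base of size two*, Trans. Amer. Math. Soc. 368 (2016); arXiv:1212.0199.
8. H. Nagao and Y. Tsushima, *Representations of Finite Groups*, Academic Press, 1989.
9. G. Navarro, *Characters and Blocks of Finite Groups*, Cambridge University Press, 1998.
10. G. R. Robinson, *On the focal defect group of a block, characters of height zero, and lower defect group multiplicities*, J. Algebra 320 (2008), 2624–2628.
11. B. Sambale, *Cartan matrices and Brauer's k(B)-Conjecture III*, arXiv:1412.7017.
12. B. Sambale, *Cartan matrices and Brauer's k(B)-Conjecture IV*, arXiv:1412.7020.
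13. B. Sambale, *On blocks with abelian defect groups of small rank*, Results Math. 71 (2017), 411–422.
14. B. Sambale, *Bounding the number of characters in a block of a finite group*, arXiv:1807.08238.
15. B. Sambale, *Blocks of Finite Groups and Their Invariants*, Lecture Notes in Math. 2127, Springer, 2014.
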